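# A short proof of the Liu–Sharifzadeh–Staden theorem on sum-free colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,r)$ be the maximum, over $A\subseteq\{1,\dots,n\}$, of the number of $r$-colourings of $A$ with no monochromatic solution of $x+y=z$. Liu, Sharifzadeh and Staden determined $f(n,2)$ for large $n$ and found the asymptotics of $\log f(n,r)$ for $r\le5$. We give a short proof of their results, in which one exchange argument replaces their computer-assisted linear programming. The same argument gives stability for four and five colours and determines the growth rate for six.

## 1. Introduction

A *Schur triple* is a solution of $x+y=z$, where $x=y$ is allowed. A set is *sum-free* if it contains no Schur triple. A colouring is *valid* if every colour class is sum-free. Let $f(A,r)$ be the number of valid $r$-colourings of $A$, and let $f(n,r)=\max_{A\subseteq[n]}f(A,r)$. Put

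$$O=\{x\in[n]:x\text{ is odd}\},\qquad I=\{x\in[n]:x>n/2\},$$

$$C_2=4,\qquad C_3=9,\qquad C_4=16,\qquad C_5=30.$$

Thus $C_r=r^2$ for $r=2,3$, and $C_r=r\lfloor r^2/4\rfloor$ for $r=4,5$.

**Theorem 1.** *Let $r\in\{2,3,4,5\}$.*

**(a)** $f(n,r)=C_r^{\,n/4+o(n)}$.

**(b)** *For every $\varepsilon>0$ there are $\delta,n_0>0$ with the following property. If $n\ge n_0$ and $A\subseteq[n]$ satisfies $f(A,r)\ge2^{-\delta n}f(n,r)$, then $|A\triangle B|\le\varepsilon n$ for some set $B$, where*

- *$B\in\{O,I\}$ if $r\le3$;*
- *$B\in\{O,I,O\cup I\}$ if $r=4$;*
- *$B=O\cup I$ if $r=5$.*

**(c)** *For all large $n$ we have $f(n,2)=2^{\lceil n/2\rceil}$. The extremal sets are exactly $O$, $I$ and, for even $n$, the intervals $[n/2,n-1]$ and $[n/2,n]$.*

**Theorem 2.** $f(n,6)=54^{\,n/4+o(n)}$.

### Previous work

Parts (a) and (c), and part (b) for $r\le3$, are due to Liu, Sharifzadeh and Staden [9]. They include all three main theorems of that paper, whose proof is the only one I know. Hàn and Jiménez [6] obtained related results in finite abelian groups.

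The proof in [9] uses Green's container theorem and the arithmetic removal lemma to pass to an optimisation problem over $r$-tuples of sum-free sets. It then applies the structure theorem of Deshouillers, Freiman, Sós and Temkin [1]. For $r=4,5$, a long case analysis leads to fourteen linear programs. In the arXiv version, nine of these are solved by computer and five by explicit dual solutions.

### What is new

1. **An exchange argument solves the optimisation for all $r\le5$ at once** (Section 4). We raise the weight of a point covered exactly once from $1$ to $4/3$. After this change, every large sum-free set can be replaced by $O$ or $I$ at the cost of at most a constant factor, whatever the other sets are. The remaining small sets are handled by their size and one counting inequality, Lemma 4.
2. **Neither the container theorem nor the structure theorem is quoted.** Lemmas 3 and 5 give short proofs of what we need.
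3. **The argument proves more.** Part (b) for $r=4,5$ and Theorem 2 answer questions raised in the concluding remarks of [9]. The proof of Theorem 2, in Section 6, is not needed for Theorem 1.

We quote two standard results. The earlier proof also depends on both, using the second through [1].

**Removal lemma** (Green [4]; see also [7]). *If $F\subseteq[n]$ contains $o(n^2)$ Schur triples, then $F$ can be made sum-free by deleting $o(n)$ elements.*

**The $3k-4$ theorem for differences** (Lev and Smeliansky [8]). *If a finite set $S\subseteq\mathbb Z$ satisfies $|S-S|\le3|S|-4$, then $S$ lies in an arithmetic progression with at most $|S-S|-|S|+1$ terms.*

Intervals always consist of integers. Throughout, $r$ is fixed and $n\to\infty$.

## 2. Two lemmas on sum-free sets

If $S\subseteq[n]$ is non-empty and sum-free, then $S$ and $\max S-S$ are disjoint subsets of $[0,n]$. Hence

$$|S|\le(n+1)/2.\tag{1}$$

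Call a sum-free set $S\subseteq[n]$ *small* if $|S|\le2n/5+1$, and *large* otherwise.

The next statement is due to Deshouillers, Freiman and Sós (see [1]), improving on Freiman [2]. The use of $S-S$ comes from that work. Inequality (2) below is what makes the proof short.

**Lemma 3.** *If $S$ is large, then $S\subseteq O$ or $|S|\le\min S$.*

*Proof.* Let $m=\min S$ and $M=\max S$. If $M<3m$, then $S$ is covered by the $m$ pairs $\{y,y+m\}$ with $m\le y<2m$. It contains at most one element of each pair, so $|S|\le m$.

Suppose that $M\ge3m$. Let $z$ be the least element of $S$ exceeding $M-m$, so that $z>2m$. The reflection $y\mapsto z-y$ shows that $S$ contains at most half of the interval $[m,z-m]$.

Every other element of $S$ lies in $(z-m,M-m]$ or in $[z,M]$. Keep the elements of the first kind and subtract $m$ from those of the second kind. Since $m\in S$, this gives distinct points of $[z-m,M-m]$. Using $z\ge M-m+1$, we obtain

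$$|S|\le\frac{z-2m+1}{2}+(M-z+1)\le\frac{M-m}{2}+1.\tag{2}$$

The set $S-S\subseteq[-n,n]$ avoids both $S$ and $-S$. Since $S$ is large,

$$|S-S|\le2n+1-2|S|<3|S|-4.$$

So $S$ lies in a progression with at most $2|S|-3$ terms. Its common difference is not $1$, by (2). It is at most $2$, since $|S|>(n+2)/3$. Hence all elements of $S$ have the same parity. They are not all even, since (1) applied to $\{x/2:x\in S\}$ would then give $|S|\le n/4+1/2$. ∎

**Lemma 4.** *Every sum-free set $S\subseteq[n]$ satisfies*

$$|S|+|S\cap(O\triangle I)|\le 3n/4+3.$$

*Proof.* Assume $S\ne\emptyset$. Let $m=\min S$ and $X=S\cap(O\setminus I)$. The sets $S\setminus O$ and $X+X$ are disjoint sets of even numbers in $[m,n]$, and $|X+X|\ge2|X|-1$. Thus

$$|S\setminus O|+2|X|\le(n-m)/2+2.$$

The set $S\cap I$ and its translate by $m$ are disjoint subsets of $(n/2,n+m]$. Thus

$$|S\cap I|\le n/4+m/2+1.$$

Add the two inequalities. The terms in $m$ cancel. On the left, an element of $S$ is counted twice if it lies in $O\triangle I$, and once otherwise. ∎

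## 3. From colourings to sum-free sets

Given $S_1,\dots,S_r\subseteq[n]$, the *multiplicity* $k(x)$ is the number of indices $i$ with $x\in S_i$.

The following reduction is essentially that of [9]. We prove it by averaging, without containers. Classifying sets by their large Fourier coefficients is an idea of Green and Ruzsa [5]; see also [3].

**Lemma 5.** *Let $A\subseteq[n]$ with $f(A,r)>0$. There are sum-free sets $S_1,\dots,S_r\subseteq A$ that cover all but $o(n)$ elements of $A$ and satisfy*

$$f(A,r)\le2^{o(n)}\prod_{x\in[n]}\max\{1,k(x)\}.$$

*The error terms are uniform in $A$.*

*Proof.* For $g:[n]\to\mathbb R$ with $0\le g\le1$, and $\xi\in\mathbb Z/2n\mathbb Z$, put

$$\hat g(\xi)=\frac1{2n}\sum_xg(x)e^{-\pi \mathrm{i}x\xi/n}.$$

By orthogonality, $\sum_\xi|\hat g(\xi)|^2\le1$ and

$$T(g):=\sum_{x+y=z}g(x)g(y)g(z)=4n^2\sum_\xi|\hat g(\xi)|^2\,\hat g(\xi).$$

Define the *signature* of $S\subseteq[n]$ by rounding towards zero the real and imaginary parts of all the numbers $n^{1/3}\widehat{1_S}(\xi)$. This is a vector in $\mathbb Z^{4n}$. The sum of the squares of its entries is at most $n^{2/3}$, and hence so is the sum of their absolute values. There are therefore at most $(8n+1)^{n^{2/3}}=2^{o(n)}$ signatures.

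By pigeonhole, there is a family $\mathcal C$ of at least $2^{-o(n)}f(A,r)$ valid colourings of $A$ in which, for each $i$, the $i$th colour class always has the same signature. Choose $\sigma\in\mathcal C$ uniformly at random. Let $p_i(x)=\mathbb P(\sigma(x)=i)$ for $x\in A$, and let $p_i=0$ outside $A$.

Let $S$ be the $i$th class of any one member of $\mathcal C$. Since $p_i$ is an average of indicators of sets with the same signature as $S$, we have $|\hat p_i-\widehat{1_S}|\le3n^{-1/3}$ everywhere. Also $T(1_S)=0$. The inequality

$$\bigl||a|^2a-|b|^2b\bigr|\le2|a-b|\,(|a|^2+|b|^2)\qquad(a,b\in\mathbb C)$$

now gives $T(p_i)=O(n^{5/3})$. Hence $F_i=\{x:p_i(x)\ge n^{-1/10}\}$ contains at most $n^{3/10}T(p_i)=o(n^2)$ Schur triples. The removal lemma gives a sum-free set $S_i\subseteq F_i$ with $|F_i\setminus S_i|=o(n)$.

Call $x\in A$ *exceptional* for $\sigma$ if $x\notin S_{\sigma(x)}$. The expected number of exceptional elements is at most

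$$\mu:=\sum_i\bigl(n^{9/10}+|F_i\setminus S_i|\bigr)=o(n).$$

So at least half of the members of $\mathcal C$ have at most $2\mu$ exceptional elements. There are $2^{o(n)}$ ways to choose and colour these elements, and each other $x\in A$ has $k(x)$ possible colours. This proves the bound on $f(A,r)$. Finally, elements of $A\setminus\bigcup_i S_i$ are exceptional for every $\sigma$, so there are at most $\mu$ of them. ∎

## 4. The exchange argument: proof of Theorem 1(a) and (b)

**Lower bounds.** All $r^{\lceil n/2\rceil}$ colourings of $O$ are valid, which gives the lower bound for $r\le4$. For $r=s+t$ with $s,t\ge1$, we can also colour $O\cup I$ by allowing $s$ of the colours only on $O$ and the other $t$ only on $I$. This gives $(str)^{n/4+O(1)}$ valid colourings. Take $(s,t)=(2,3)$ for $r=5$, and $(s,t)=(3,3)$ for Theorem 2.

**The weight.** Define

$$w(0)=1,\qquad w(1)=\tfrac43,\qquad w(k)=k\quad(k\ge2).$$

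Then $\max\{1,k\}\le w(k)\le3^{k/3}$. For $k=0,1,2,3,4$, the ratios $w(k+1)/w(k)$ are

$$\tfrac43,\quad\tfrac32,\quad\tfrac32,\quad\tfrac43,\quad\tfrac54.\tag{3}$$

The key fact is that the square of the smallest ratio exceeds the largest ratio.

Given $A$ with $f(A,r)>0$, take $S_1,\dots,S_r$ from Lemma 5 and put $W=\prod_{x\in[n]}w(k(x))$. Then $f(A,r)\le2^{o(n)}W$.

**Exchanging the large sets.** Let $S$ be a large member of the tuple. Put $B=O$ if $S\subseteq O$, and $B=I$ otherwise. Write $u=|B\setminus S|$ and $e=|S\setminus B|$. Then

$$2e\le u+1.\tag{4}$$

This is trivial if $e=0$. If $e>0$, then $B=I$, and Lemma 3 gives

$$e\le\lfloor n/2\rfloor-\min S+1\le|I|-|S|+1=u-e+1.$$

By (3) and (4), replacing $S$ by $B$ multiplies $W$ by at least

$$\left(\tfrac54\right)^u\left(\tfrac23\right)^e\ge\left(\tfrac23\right)^{1/2}\left(\tfrac{25}{24}\right)^{u/2}.$$

Make this replacement for each large set in turn. Let $W'$ be the weight of the resulting tuple, and let $U$ be the sum of the numbers $u$. Then

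$$f(A,r)\le2^{o(n)}\left(\tfrac{24}{25}\right)^{U/2}W'.\tag{5}$$

**Bounding $W'$.** The new tuple consists of $s$ copies of $O$, $t$ copies of $I$, and $r-s-t$ small sets. Say that it has *rate at most $\gamma$* if $W'=O(\gamma^{n/4})$.

The sets $O$ and $I$ cut $[n]$ into four parts, each of size $n/4+O(1)$. On these parts the copies of $O$ and $I$ give multiplicities $0,s,t,s+t$. So these copies alone have weight $P(s,t)^{n/4+O(1)}$, where

$$P(s,t)=w(s)\,w(t)\,w(s+t).$$

The function $P$ is symmetric and takes the following values.

| $s,t$ | 0,1 | 0,2 | 1,1 | 0,3 | 1,2 | 0,4 | 1,3 | 2,2 | 0,5 | 1,4 | 2,3 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $P(s,t)$ | 16/9 | 4 | 32/9 | 9 | 8 | 16 | 16 | 16 | 25 | 80/3 | 30 |

If there is no small set, the rate is at most $P(s,t)\le C_r$.

**Claim.** *If there is a small set, the rate is at most a constant strictly less than $C_r$.*

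*Proof.* We use $3^{1/5}<5/4$, which is the inequality $3072<3125$.

Suppose there are at least two small sets. By (1), the sizes of all $r$ sets sum to at most $(r/2-1/5)n+O(1)$. Since $w(k)\le3^{k/3}$, the rate is at most $3^{(10r-4)/15}$. For $r=2,3,4,5$ we have, respectively,

$$3^{16/15}<4,\qquad3^{26/15}<9,\qquad9\cdot3^{2/5}<16,\qquad27\cdot3^{1/15}<30.$$

The last inequality holds because $5/4<(10/9)^3$.

Suppose there is exactly one small set $S$, so that $s+t=r-1$. Each element of $S$ multiplies the weight of the copies of $O$ and $I$ by one of the ratios (3).

For $r\le4$, this bounds the rate by $(3/2)^{8/5}P(s,t)<2P(s,t)$. By the table, that suffices unless $r=4$ and $\{s,t\}=\{0,3\}$. In that case every ratio used is $4/3$, so the rate is at most $9(4/3)^{8/5}<16$.

For $r=5$ we have $P(s,t)=16$. Outside $O\triangle I$ the copies give multiplicity $0$ or $4$, so the ratio there is at most $4/3$. By Lemma 4, the factor contributed by $S$ is at most

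$$\left(\tfrac43\right)^{|S|}\left(\tfrac98\right)^{|S\cap(O\triangle I)|}\le\left(\tfrac{32}{27}\right)^{|S|}\left(\tfrac98\right)^{3n/4+3}.$$

So the rate is at most

$$16\left(\tfrac{32}{27}\right)^{8/5}\left(\tfrac98\right)^3=24\cdot3^{1/5}<30.\qquad∎$$

**Conclusion.** In every case $W'=O(C_r^{n/4})$, so (5) proves (a).

For (b), it suffices to show that any sequence of sets $A$ with $f(A,r)\ge C_r^{n/4-o(n)}$ is within $o(n)$ of the listed sets. For such a sequence, (5) and the Claim show that, for large $n$, there is no small set and $P(s,t)=C_r$. They also give $U=o(n)$.

By (4), each replacement therefore changed only $o(n)$ elements. By Lemma 5, $A$ differs in $o(n)$ elements from the union of the $s$ copies of $O$ and the $t$ copies of $I$. The table gives $st=0$ when $r\le3$, and $\{s,t\}=\{2,3\}$ when $r=5$. This proves (b). ∎

## 5. Two colours: proof of Theorem 1(c)

Let $n$ be large and let $A$ be extremal, so that $f(A,2)\ge2^{\lceil n/2\rceil}$. By (b), $|A\triangle B|=o(n)$ for some $B\in\{O,I\}$.

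We begin with the matching argument of [9]. For $x\in A\setminus B$, join two distinct elements of $B$ if their sum or difference is $x$. This graph has maximum degree at most $2$. If it has at least $n/6$ edges, then it has a matching of size $n/18-o(n)$ inside $A$. Once $x$ is coloured, each edge of the matching has at most three permitted colourings. This gives the contradiction

$$f(A,2)\le2^{|A|}(3/4)^{n/18-o(n)}<2^{n/2}.$$

So the graph has fewer than $n/6$ edges.

If $B=O$, any even $x$ gives at least $(n-x)/2+\lfloor x/4\rfloor\ge n/6$ edges. Hence $A\subseteq O$, and extremality gives $A=O$.

If $B=I$, any $x\le n/3$ gives $|I|-x\ge n/6$ edges. Hence $\min A>n/3$. Define $\pi:A\to I$ by

$$\pi(x)=\begin{cases}x,&x>n/2,\\2x,&x\le n/2.\end{cases}$$

Each non-empty fibre of $\pi$ is a singleton or a pair $\{x,2x\}$, so it has exactly two valid colourings. Therefore

$$f(A,2)\le2^{|\pi(A)|}\le2^{\lceil n/2\rceil}.$$

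Equality must hold throughout. So $\pi$ is onto, and every combination of valid colourings of the fibres is valid. In particular, no Schur triple in $A$ meets three different fibres, since its elements could then be given the same colour.

If $A\subseteq I$, then $A=I$. Otherwise let $m<m'$ be the two least elements of $A$, so that $n/3<m\le n/2$.

We show that $m+m'>n$. Since $2m<m+m'<2m'$, the number $m+m'$ is not twice an element of $A$. If $m+m'\le n$, surjectivity of $\pi$ therefore gives $m+m'\in A$. Also $m'\ne2m$, since $3m>n$. Then $m,m',m+m'$ is a Schur triple meeting three different fibres, which is impossible.

Surjectivity also gives $\lfloor n/2\rfloor+1\in A$, because this number is less than $2m$. Hence

$$n<m+m'\le m+\lfloor n/2\rfloor+1.$$

This forces $n$ to be even and $m=n/2$. Using surjectivity once more, $A$ is $[n/2,n-1]$ or $[n/2,n]$. The first set is sum-free, and the only Schur triple in the second is $n/2+n/2=n$. So both have exactly $2^{n/2}$ valid colourings. This completes the proof of Theorem 1. ∎

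## 6. Six colours: proof of Theorem 2

The lower bound was given in Section 4. For the upper bound we repeat that section with one change: an *even* point of multiplicity $6$ gets weight $25/4$ instead of $6$. All ratios of consecutive weights are then at least $5/4$ at even points and at least $6/5$ at odd points.

Consider the replacement of a large set $S$ by $B$. If $e>0$, then $B=I$ and $\min S>2n/5$. So doubling maps the $e$ elements of $S\setminus I$ to even elements of $I\setminus S$. By (4), the replacement always multiplies $W$ by at least

$$\left(\tfrac54\right)^e\left(\tfrac65\right)^{u-e}\left(\tfrac23\right)^e=\left(\tfrac65\right)^{u-2e}\ge\tfrac56.$$

It remains to show that the resulting tuple has rate at most $54$.

Start with the copies of $O$ and $I$, and insert the elements of the small sets one at a time. Call an insertion *steep* if it raises a multiplicity from $1$ to $2$ or from $2$ to $3$. Each insertion multiplies the weight by at most $4/3$, with an extra factor $9/8$ if it is steep.

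**No small set.** For $\{s,t\}=\{0,6\},\{1,5\},\{2,4\},\{3,3\}$ the rate is at most $75/2$, $40$, $48$, $54$, respectively.

**One small set.** Here $s+t=5$, so steep insertions occur in at most one of the four parts. The rate is at most $30\cdot\frac98\cdot(4/3)^{8/5}$. This is less than $54$, since $(4/3)^{8/5}<8/5$.

**Two small sets.** Here $s+t=4$ and $P(s,t)=16$. A point of initial multiplicity $0,1,2,3,4$ receives at most $1,2,1,0,0$ steep insertions, respectively. So $O\cup I$ receives at most $n/2+O(1)$ of them.

The other points are the even numbers up to $n/2$. Such a point receives a steep insertion only if it lies in both small sets. By (1), applied after halving, there are at most $n/8+O(1)$ of these. The rate is therefore at most

$$16\left(\tfrac43\right)^{16/5}\left(\tfrac98\right)^{5/2}=54\left(\frac{2^{19}}{3^{12}}\right)^{1/10}<54,$$

since $2^{19}=524288<531441=3^{12}$.

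**At least three small sets.** The sizes of the six sets sum to at most $27n/10+O(1)$. A point of multiplicity $k$ still has weight at most $3^{k/3}$. So the rate is at most $3^{18/5}=27\cdot27^{1/5}<54$. ∎
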